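\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{{\bf e}}
\newcommand{\bD}{{\bf D}_{bd}}
\newcommand{\bm}{{\bf m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Generic Absence of the Threshold Resonance in Star Junctions of Quantum Waveguides and Decoupling of Thin Networks}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\noindent{\bf Abstract}: We study the Dirichlet Laplacian in a junction of $N$ circular waveguides whose axes issue from one point of $\R^d$, so that the directions of the axes are the only parameters. If the waveguides are joined along bisector planes, we prove for all $N$ and $d$ that the threshold resonance is absent outside a closed set of directions of measure zero. The same holds for the distance neighbourhood of a star if $d=2$, or $N\le d+1$, or the rays do not lie in an open half-space. Hence the corresponding thin networks decouple for almost every position of the vertices. The proof uses an action of Lorentz boosts on arbitrary junctions, under which the quadratic form is linear in the velocity. It also bounds the number of resonances met along a boost, from above and from below, by the numbers of isolated eigenvalues at its two ends.
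}

\section{Introduction}

\subsection{Motivation}
In a thin network of quantum waveguides, the lower part of the spectrum is governed by the infinite junctions which appear when the vertices are magnified. By results of Grieser \cite{Gri} and of Molchanov and Vainberg \cite{MV}, the edges of the limit graph can interact at a vertex only if the junction has a \emph{threshold resonance}, that is, a nontrivial bounded solution at the bottom of the continuous spectrum. Otherwise the limit conditions are the Dirichlet ones and the graph falls apart into its edges. That this decoupling is the generic behaviour is a long-standing expectation, recorded as a general conjecture in \cite{CE}; see also \cite{MV}.

If the node may be reshaped at will, there is much room to destroy a resonance, and Grieser \cite[Section 1.1]{Gri} notes that decoupling can be shown for generic Riemannian metrics. In the basic model, however, the node is not free. One thickens a graph with straight edges, and the junction is fixed by the angles between the edges. There are finitely many parameters, and turning an arm neither enlarges nor shrinks the domain.

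The known results treat particular shapes. Post \cite{Po} proved decoupling for sufficiently small nodes. Pankrashkin \cite{Pa} gave a sufficient condition for the absence of the resonance through an eigenvalue of the truncated junction, and Bakharev and Nazarov \cite{BN} showed that it is also necessary. Conditions of this kind settle the symmetric {\sf T}-, {\sf Y}- and {\sf X}-shaped waveguides and the right-angled cross of two circular cylinders, see \cite[Section 2.5]{BN}, but each shape needs its own eigenvalue estimate. For the broken strip, a stretching makes the eigenvalues monotone in the angle \cite{ABGM,DLR}. For an arbitrary number of arms we know of no result which excludes an open set of resonant directions.

In Section 2 we include any junction in a family of junctions by means of a Lorentz boost, and we count the resonances in this family. In Section 3 we deduce generic absence of the resonance and generic decoupling. For waveguides joined along bisector planes the result is complete. For distance neighbourhoods one case remains open: $d\ge3$ and at least $d+2$ rays, all lying in an open half-space.

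The boost extends the stretching of the broken strip just mentioned. We have not met it, or the identity \eqref{pencil} below, in the waveguide literature. The sign argument in Section 2.5 is classical for self-adjoint pencils with finitely many negative squares \cite{IKL}. Passing from one good shape to almost all shapes by analyticity, as in Section 3.4, is also a familiar device, see e.g.\ \cite{HJ}.

\subsection{Statement of the spectral problem}
A \emph{junction} is a connected open set $\Omega\subset\R^d$, $d\ge2$, which outside a ball coincides with a union of disjoint half-cylinders
$$
Q_n^R=\{y+ze_n:\ y\in\omega_n,\ z>R\},\qquad n=1,\dots,N .
$$
Here $e_n$ is a unit vector and $\omega_n\subset e_n^\perp$ is a bounded domain. No smoothness is assumed. The number $R$ is always taken large, and $\Omega(R)=\Omega\setminus\bigcup_n\overline{Q_n^R}$ is the truncated junction. All functions are real.

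Let $\Lambda^n_1<\Lambda^n_2\le\dots$ be the Dirichlet eigenvalues of $\omega_n$, with orthonormal eigenfunctions $\Phi^n_k$. The continuous spectrum of the Dirichlet Laplacian in $\Omega$ is $[\lambda_\dagger,\infty)$, where $\lambda_\dagger=\min_n\Lambda_1^n$. We denote by $\varkappa(\Omega)$ the total multiplicity of the spectrum below $\lambda_\dagger$. Let $\bD(\Omega)$ be the space of bounded weak solutions of
\begin{equation}\label{prob}
-\Delta u=\lambda_\dagger u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
The boundary condition means that $\chi u\in H^1_0(\Omega)$ for all $\chi\in C_0^\infty(\R^d)$. This space contains both the trapped modes and the stabilizing solutions. We put $\bm(\Omega)=\dim\bD(\Omega)$ and call $\Omega$ \emph{resonant} if $\bm(\Omega)>0$. Finally,
$$
\alpha^n_k=(\Lambda^n_k-\lambda_\dagger)^{1/2}\ge0,\qquad \sigma(x)=\max_n\,x\cdot e_n .
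$$

\subsection{Star junctions and thin networks}
For $N\ge2$ let $\cE\subset(\mathbb S^{d-1})^N$ be the set of tuples $\be=(e_1,\dots,e_N)$ of distinct unit vectors. There are two canonical ways to thicken the star $\bigcup_n[0,\infty)e_n$:
\begin{equation}\label{MV}
M(\be)=\{x:|x|^2-\sigma(x)^2<1\},\qquad V(\be)=\{x:|x|^2-\sigma_+(x)^2<1\},
\end{equation}
where $\sigma_+=\max(\sigma,0)$. In the \emph{mitred junction} $M(\be)$, circular cylinders of radius one are cut along the bisector planes of their axes and glued. The broken strip and the shapes listed in Section 1.1 are of this type. The set $V(\be)$ is the unit \emph{distance neighbourhood} of the star. We call $\be$ \emph{balanced} if $0$ belongs to the convex hull of $e_1,\dots,e_N$. Then $\sigma\ge0$ and $V(\be)=M(\be)$. Otherwise $V(\be)$ has a spherical cap in place of the outer corner of $M(\be)$.

Let $G$ be a finite simple graph without isolated vertices, embedded in $\R^d$ with straight edges. We write $G^V_\varepsilon$ for its $\varepsilon$-neighbourhood. The network $G^M_\varepsilon$ consists of the same tubes, joined by scaled copies of $M(\be)$ at the vertices of degree at least two. Let $G_\varepsilon$ be either network. We use the following case of the results of \cite{Gri}, see also \cite[Proposition 1]{Pa}. \emph{Suppose that none of the junctions at the vertices is resonant, and let $\tau_1\le\dots\le\tau_K$ be all their eigenvalues below $\lambda_\dagger$. Then, as $\varepsilon\to0$, the Dirichlet eigenvalues of $G_\varepsilon$ satisfy}
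\begin{equation}\label{dec}
\begin{aligned}
\lambda_j(G_\varepsilon)&=\varepsilon^{-2}\tau_j+O(e^{-c/\varepsilon}), && j\le K,\\
\lambda_{K+j}(G_\varepsilon)&=\varepsilon^{-2}\lambda_\dagger+b_j+O(\varepsilon), && j\ge1,
\end{aligned}
\end{equation}
\emph{where $c>0$ and $b_1\le b_2\le\dots$ are the Dirichlet eigenvalues of the disjoint union of the edges.}

\section{A counting criterion}

\subsection{Formulation of the criterion}
Let $\Omega$ be any junction. Fix a unit vector $p$, and for $s\in\R$ put
\begin{equation}\label{T}
T_sx=x+\big((\cosh s-1)\,x\cdot p+\sigma(x)\sinh s\big)p,\qquad \Omega_s=T_s\Omega .
\end{equation}
We shall see that $\Omega_s$ is a junction with the same cross-sections as $\Omega=\Omega_0$, hence with the same threshold. Its outlets have the directions
\begin{equation}\label{es}
e_n(s)=\frac{e_n+\big((\cosh s-1)\,e_n\cdot p+\sinh s\big)p}{J_n(s)},
\end{equation}
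where $J_n(s)=\cosh s+(e_n\cdot p)\sinh s>0$.

\begin{theorem}\label{Th1}
Let $\Omega$ have two outlets with $e_1\ne\pm e_2$. Then, for any $p$ and any $a<b$,
\begin{align}
\sum_{a<s<b}\bm(\Omega_s)&\le\varkappa(\Omega_a)+\varkappa(\Omega_b),\label{up}\\
\sum_{a\le s\le b}\bm(\Omega_s)&\ge|\varkappa(\Omega_a)-\varkappa(\Omega_b)|.\label{low}
\end{align}
In particular, every bounded interval contains only finitely many $s$ for which $\Omega_s$ is resonant.
\end{theorem}

\subsection{The boost of a junction}
The linear map
$$
B_s(t,x)=\Big(t\cosh s+x\cdot p\,\sinh s,\ \ x+\big((\cosh s-1)\,x\cdot p+t\sinh s\big)p\Big)
$$
of $\R\times\R^d$ is a Lorentz boost. It preserves the bilinear form $x\cdot x'-tt'$, and its inverse is $B_{-s}$. We have
$$
B_s(1,e_n)=J_n(s)\,(1,e_n(s)),\qquad B_s(\sigma(x),x)=(t_s(x),T_sx),
$$
where $t_s(x)=\sigma(x)\cosh s+x\cdot p\,\sinh s$. Thus $T_s$ lifts $\R^d$ to the graph of $\sigma$, applies the boost and projects back. The map $e\mapsto e(s)$ is a diffeomorphism of the unit sphere. We also note that
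\begin{equation}\label{obs}
B_s(1,-p\tanh s)=(1/\cosh s,\,0).
\end{equation}

\begin{lemma}\label{Lgeom}
The map $T_s$ is a bi-Lipschitz homeomorphism of $\R^d$. For $y\in\omega_n$ and large $z$,
\begin{equation}\label{outlet}
T_s(y+ze_n)=O_ny+\big(J_n(s)z+p\cdot y\,\sinh s\big)e_n(s),
\end{equation}
where $O_n:e_n^\perp\to e_n(s)^\perp$ is a linear isometry. Moreover, $T_sM(\be)=M(\be(s))$.
\end{lemma}

\Proof The Lipschitz map $T_s$ preserves each line parallel to $p$. Since $|\nabla\sigma|=1$ almost everywhere, it acts on this line as an increasing function with slope between $e^{-|s|}$ and $e^{|s|}$. This gives the first claim. The invariance of the bilinear form yields
\begin{align*}
J_n(s)\big(T_sx\cdot e_n(s)-t_s(x)\big)&=x\cdot e_n-\sigma(x),\\
|T_sx|^2-t_s(x)^2&=|x|^2-\sigma(x)^2 .
\end{align*}
By the first equality, $\max_nT_sx\cdot e_n(s)=t_s(x)$. The second then shows that $T_sM(\be)=M(\be(s))$.

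The far part of the $n$th outlet lies in the cone where $\sigma(x)=x\cdot e_n$. There $T_s$ is linear. The component of $T_s(y+ze_n)$ along $e_n(s)$ equals $t_s=J_n(s)z+p\cdot y\,\sinh s$, and the orthogonal component has length $|y|$. This is \eqref{outlet}.
\QED

\subsection{The energy space and the linear pencil}
Let $u$ satisfy the Dirichlet condition, and write $u=\sum_kw^n_k(z)\Phi^n_k(y)$ in $Q_n^R$. We set
$$
E[u]=\sum_{n,k}\int_R^\infty\big(|\partial_zw^n_k|^2+(\alpha^n_k)^2|w^n_k|^2\big)dz
$$
and introduce the Hilbert space $\cH(\Omega)$ of those $u$ for which
$$
\|u;\cH\|^2=\|u;H^1(\Omega(R))\|^2+E[u]<\infty .
$$
This norm controls the $H^1$-norm on each bounded part of $\Omega$, and different $R$ give equivalent norms. Functions with bounded support are dense. Indeed, the modes with $\alpha^n_k>0$ are cut off as usual. A coefficient $w$ with $\alpha^n_1=0$ is replaced for $z>L$ by $w(L)(1-(z-L)/L')_+$, with $L$ large and $L'\gg w(L)^2$.

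The bounded form
\begin{equation}\label{q}
\fq[u]=\|u;\cH\|^2-(\lambda_\dagger+1)\|u;L^2(\Omega(R))\|^2
\end{equation}
equals $\int_\Omega(|\nabla u|^2-\lambda_\dagger u^2)dx$ on functions with bounded support. It is represented by the identity minus a compact operator. By density and the max-min principle, the maximal dimension of a subspace on which $\fq$ is negative definite is $\varkappa(\Omega)$. The kernel of $\fq$ consists of the solutions of \eqref{prob} which lie in $\cH$. By separation of variables these are the solutions without growing terms, so the kernel is $\bD(\Omega)$. Consequently,
\begin{equation}\label{dim}
\fq\le0\ \text{ on a subspace }W\quad\Longrightarrow\quad\dim W\le\varkappa(\Omega)+\bm(\Omega).
\end{equation}

Let $\fq_s[u]$ be the value of the form \eqref{q} of $\Omega_s$ on $u\circ T_s^{-1}$.

\begin{lemma}\label{Lpencil}
The map $u\mapsto u\circ T_s^{-1}$ is an isomorphism of $\cH(\Omega)$ onto $\cH(\Omega_s)$, and
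\begin{equation}\label{pencil}
\fq_s=\cosh s\,\big(\fq_0+\beta\,\ff\big),\qquad \beta=\tanh s .
\end{equation}
The bounded form $\ff$ does not depend on $s$. On functions with bounded support,
\begin{equation}\label{f}
\ff[u]=\int_\Omega\Big((p\cdot\nabla\sigma)\big(|\nabla u|^2-\lambda_\dagger u^2\big)-2(p\cdot\nabla u)(\nabla\sigma\cdot\nabla u)\Big)dx .
\end{equation}
\end{lemma}

\Proof Let $u$ have bounded support, and put $U=u\circ T_s^{-1}$. Consider a cone where $\sigma(x)=x\cdot e$, with $e=e_n$ and $J=J_n(s)$. There the Jacobi matrix of $T_s$ is $I+pq^\top$, with $q=(\cosh s-1)p+e\sinh s$. Since $|p|=|e|=1$,
$$
\det(I+pq^\top)=1+p\cdot q=J,\qquad |q|^2=2(\cosh s-1)J .
$$
At corresponding points $\nabla U=\nabla u-J^{-1}(\partial_pu)\,q$. Hence
\begin{align*}
J|\nabla U|^2&=J|\nabla u|^2-2\,\partial_pu\,(q\cdot\nabla u)+2(\cosh s-1)(\partial_pu)^2\\
&=J|\nabla u|^2-2\sinh s\;\partial_pu\,\partial_eu .
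\end{align*}
Integration gives \eqref{pencil} and \eqref{f} for such $u$.

Next fix $s$ and take $s_-<\min(0,s)$, $s_+>\max(0,s)$. For large $C$ and $R$, and for each $r\in\{s_-,0,s,s_+\}$, the form
$$
\mathfrak n_r[u]=\fq_r[u]/\cosh r+C\|u;L^2(\Omega(R))\|^2
$$
is equivalent to $\|u\circ T_r^{-1};\cH(\Omega_r)\|^2$. By \eqref{pencil}, both $\mathfrak n_0$ and $\mathfrak n_s$ are convex combinations of $\mathfrak n_{s_-}$ and $\mathfrak n_{s_+}$ with positive weights. So they are equivalent to each other, and the lemma follows by density.
\QED

We write $D_s\subset\cH(\Omega)$ for the kernel of $\fq_s$, that is, for $\bD(\Omega_s)$ transplanted to $\Omega$.

\subsection{Independence of the bounded solutions}
A linear pencil may have a kernel for every value of the parameter. We rule this out by looking at the decay in the outlets.

\begin{lemma}\label{Lind}
Let $e_1\ne\pm e_2$, let $s_1,\dots,s_l$ be distinct, and let $u_j\in D_{s_j}$. If $u_1+\dots+u_l=0$, then all $u_j$ vanish.
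\end{lemma}

\Proof Fix an outlet and omit its index $n$. By \eqref{pencil}, the transplanted equation in its far part is $(\cL_0+\beta\cL_1)u=0$, where
$$
\cL_0=-\Delta-\lambda_\dagger,\qquad \cL_1=(p\cdot e)\cL_0+2\partial_p\partial_e .
$$
By \eqref{outlet} and separation of variables in $\Omega_s$, every decaying solution with the Dirichlet condition has, for large $z$, the form
\begin{equation}\label{series}
\sum_{k:\ \alpha_k>0}c_k\,\Phi_k(y)\,e^{-\alpha_k\,p\cdot y\sinh s}\,e^{-\alpha_kJ(s)z}.
\end{equation}
Here $|c_k|\le Ce^{C\alpha_k}$ and $\alpha_k\ge ck^{1/(d-1)}$ for large $k$. So the series converges absolutely in $L^2(\omega)$ for large $z$.

We have $u_j=C_j\Phi_1(y)+v_j$, where $v_j$ is a series \eqref{series} with $s=s_j$, and $C_j=0$ unless $\alpha_1=0$. Letting $z\to\infty$ gives $\sum C_j=0$, and therefore $\sum v_j=0$.

The function $J$ is strictly convex, so it takes each value at most twice. Hence we can choose $s_*$ such that
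\begin{equation}\label{star}
\alpha_kJ(s_*)\ne\alpha_iJ(s_j)\quad\text{for all }j\text{ and all positive }\alpha_k,\ \alpha_i .
\end{equation}
Put $\beta_*=\tanh s_*$ and $\gamma_j=(\beta_*-\tanh s_j)^{-1}$. Then $(\cL_0+\beta_*\cL_1)(\gamma_jv_j)=\cL_1v_j$. Thus $w=\sum\gamma_jv_j$ satisfies
$$
(\cL_0+\beta_*\cL_1)w=\cL_1\sum v_j=0,
$$
and $w$ is a series \eqref{series} with $s=s_*$. It is also a finite sum of such series with $s=s_j$. An absolutely convergent series of exponentials in $z$, with exponents tending to infinity, determines its coefficients: one recovers them successively, starting from the slowest exponential. By \eqref{star} the two expansions of $w$ have no exponent in common. Hence $w=0$.

Repeating this step, we get $\sum_j\gamma_j^{\,r}v_j=0$ for $r=0,1,2,\dots$. The $\gamma_j$ are distinct, so all $v_j$ vanish by the Vandermonde determinant.

This holds in every outlet. So $U_j=u_j\circ T_{s_j}^{-1}$ does not depend on the axial variable in the far part of any outlet of $\Omega_{s_j}$. Since $U_j$ is real-analytic in a connected set, its derivatives along $e_1(s_j)$ and $e_2(s_j)$ vanish everywhere. Suppose that these two vectors are not parallel. In the first outlet $U_j$ is then a multiple of $\Phi^1_1\in H^1_0(\omega_1)$ and has zero derivative in a transversal direction. By the Friedrichs inequality it vanishes there, and so $U_j=0$.

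Finally, $e_1(s)\ne e_2(s)$ for all $s$. By \eqref{obs}, the equality $e_1(s)=-e_2(s)$ means that $-p\tanh s$ lies on the segment $[e_1,e_2]$. This segment does not lie on a line through the origin, so the equality holds for at most one $s$. Thus all $u_j$ but at most one are zero, and then so is the last.
\QED

\subsection{Proof of the criterion}
By \eqref{pencil}, for $a<s<b$ the form $\fq_s$ is a positive multiple of $\fq_a+\theta(s)\fq_b$, where $\theta$ is positive and strictly increasing. Let $u\in D_s$ and $v\in D_{s'}$, with $s\ne s'$ in $(a,b)$. Then the bilinear forms satisfy $\fq_s(u,v)=\fq_{s'}(u,v)=0$, and therefore
\begin{equation}\label{orth}
\fq_a(u,v)=\fq_b(u,v)=0 .
\end{equation}
On $D_s$ itself, $\fq_a=-\theta(s)\fq_b$.

Take finitely many $s\in(a,b)$. In each $D_s$ choose a basis which is orthogonal for $\fq_a$, and hence for $\fq_b$. Every basis vector satisfies either $\fq_a[u]\le0$ or $\fq_b[u]<0$, but not both. Let $l_a$ and $l_b$ be the total numbers of vectors of the two kinds.

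By \eqref{orth}, the form $\fq_b$ is negative definite on the span of the vectors of the second kind, and this span has dimension $l_b$. So $l_b\le\varkappa(\Omega_b)$. The vectors of the first kind together with $D_a$ span a subspace on which $\fq_a\le0$. By Lemma \ref{Lind} its dimension is $l_a+\bm(\Omega_a)$. So \eqref{dim} gives $l_a\le\varkappa(\Omega_a)$. This proves \eqref{up}.

The operators representing $\fq_s$ depend continuously on $s$ in norm, and each of them is a compact perturbation of a positive definite one. Hence, for $s$ near any $s_0$,
$$
\varkappa(\Omega_{s_0})\le\varkappa(\Omega_s)\le\varkappa(\Omega_{s_0})+\bm(\Omega_{s_0}).
$$
So $\varkappa(\Omega_s)$ changes only at the resonant values, of which there are finitely many in $[a,b]$. At such a value $s_0$ it changes by at most $\bm(\Omega_{s_0})$. This proves \eqref{low}.
\QED

\section{Generic absence of the resonance}

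\subsection{Formulation of the result}
Let $Z_M$ and $Z_V$ be the sets of those $\be\in\cE$ for which $M(\be)$, respectively $V(\be)$, is resonant.

\begin{theorem}\label{Th2}
Let $d\ge2$ and $N\ge2$. The sets $Z_M$ and $Z_V$ are closed in $\cE$.

{\rm(i)} The set $Z_M$ has measure zero, and hence is nowhere dense. If $N\ge3$, then for all $\be$ and $p$ the values of $s$ with $\be(s)\in Z_M$ form an infinite discrete set.

{\rm(ii)} If $d=2$ or $N\le d+1$, the set $Z_V$ has measure zero. For all $d$ and $N$, the set of balanced tuples in $Z_V$ has measure zero.
\end{theorem}

The straight embeddings of a graph are parametrized by the positions of its vertices and form an open set.

\begin{corollary}\label{Cor}
For any finite simple graph without isolated vertices and any $d\ge2$, the decoupled asymptotics \eqref{dec} holds for $G^M_\varepsilon$ outside a relatively closed set of embeddings of measure zero. The same is true for $G^V_\varepsilon$ if $d=2$ or if all degrees are at most $d+1$. In general, \eqref{dec} holds for $G^V_\varepsilon$ for almost every embedding in which each vertex of degree greater than $d+1$ lies in the convex hull of its neighbours.
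\end{corollary}

\Proof The map from the positions of the vertices to the directions of the edges at a given vertex is a submersion. So the preimages of closed null sets are closed and null, and Theorem \ref{Th2} applies at the vertices of degree at least two.

The junction at a vertex of degree one lies in a straight cylinder. A bounded solution in it, extended by zero, annihilates the nonnegative form \eqref{q} of the cylinder. So it is a multiple of $\Phi_1$, and hence zero. It remains to use the result quoted in Section 1.3.
\QED

\subsection{Dependence on the directions}
Let $\Omega(\be)$ stand for $M(\be)$ or for $V(\be)$. According to \eqref{MV}, $\Omega(\be)=\{\rho_\be<1\}$, where $\rho_\be$ is the square root of $|x|^2-\sigma^2$ or of $|x|^2-\sigma_+^2$. This function is positively homogeneous of degree one and vanishes only on the rays. We abbreviate $\varkappa(\be)=\varkappa(\Omega(\be))$ and $\bm(\be)=\bm(\Omega(\be))$.

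Fix $\be^0\in\cE$. Take a finite smooth partition of unity $\{\chi_i\}$ on the sphere, extended homogeneously of degree zero. For $n\le N$ we require that $\chi_n$ equal $1$ near $e_n^0$ and be supported in a small neighbourhood of this point. Let $A_i(\be)$ be matrices which are analytic in $\be$ near $\be^0$, with $A_i(\be^0)=I$. For $n\le N$ we require that $A_n(\be)$ be a rotation taking $e_n^0$ to $e_n$. Put
\begin{equation}\label{Theta}
P_\be x=\sum_i\chi_i(x)A_i(\be)x,\qquad \Theta_\be x=\frac{\rho_{\be^0}(x)}{\rho_\be(P_\be x)}\,P_\be x .
\end{equation}
For $\be$ near $\be^0$, the map $P_\be$ is close to the identity in the Lipschitz norm. The quotient in \eqref{Theta} equals $1$ in fixed cones around the rays of $\be^0$, and we define it to be $1$ on the rays. On the sphere it is uniformly Lipschitz and uniformly positive.

Hence $\Theta_\be$ is a uniformly bi-Lipschitz map of $\Omega^0=\Omega(\be^0)$ onto $\Omega(\be)$, and it is a rotation in the far part of each outlet. It transforms the form \eqref{q} of $\Omega(\be)$ into
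\begin{equation}\label{qe}
\fq_\be[u]=\int_{\Omega^0(R)}\big(F_\be\nabla u\cdot\nabla u-\lambda_\dagger h_\be u^2\big)dx+E[u],\qquad u\in\cH(\Omega^0).
\end{equation}
The matrices $F_\be$ and the functions $h_\be$ are uniformly bounded and uniformly positive. As $\be\to\be^0$, they tend to $I$ and $1$ at each point where the maximum defining $\sigma$ (or $\sigma_+$) for $\be^0$ is attained only once. This is the case almost everywhere.

\begin{lemma}\label{Lsemi}
For $\be$ near $\be^0$,
$$
\varkappa(\be^0)\le\varkappa(\be)\le\varkappa(\be)+\bm(\be)\le\varkappa(\be^0)+\bm(\be^0).
$$
In particular, $Z_M$ and $Z_V$ are closed.
\end{lemma}

\Proof By dominated convergence, $\fq_\be\to\fq_{\be^0}$ on any finite-dimensional subspace. This gives the first inequality.

Let $\cH_+$ be the positive spectral subspace of $\fq_{\be^0}$. Its codimension is $\varkappa(\be^0)+\bm(\be^0)$. If the last inequality fails along a sequence $\be^k\to\be^0$, there are nonzero $u_k\in\cH_+$ with $\fq_{\be^k}[u_k]\le0$. By \eqref{qe} we may normalize them by $\|u_k;L^2(\Omega^0(R))\|=1$, and then they are bounded in $\cH$. A subsequence converges weakly in $\cH$, and strongly in $L^2(\Omega^0(R))$, to a nonzero $u\in\cH_+$. Also $F_{\be^k}^{1/2}\nabla u_k$ converges weakly to $\nabla u$ in $L^2(\Omega^0(R))$. So $\fq_{\be^0}[u]\le0$, which is a contradiction.
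\QED

\subsection{Mitred junctions}
We prove Theorem \ref{Th2} (i). Fix $p$. By Lemma \ref{Lgeom}, the boosts of $M(\be)$ are the junctions $M(\be(s))$. Every $\be\in\cE$ contains two non-parallel vectors, except for the antipodal pairs when $N=2$. So by Theorem \ref{Th1} the closed set
$$
\{(\be,s):\ \be(s)\in Z_M\}\subset\cE\times\R
$$
has a discrete section for almost every $\be$. By Fubini's theorem, for some $s$ the set $\{\be:\be(s)\in Z_M\}$ has measure zero. Since $\be\mapsto\be(s)$ is a diffeomorphism of $\cE$, the set $Z_M$ has measure zero.

Now let $N\ge3$. As $s\to+\infty$, we have $e_n(s)\to p$ unless $e_n=-p$. So the angle $\vartheta$ between some two rays tends to zero. In the coordinates $(y,z)$ of the first of them, the second is $y=z\tan\vartheta\,f$ with a unit vector $f$. For $1/2<z\tan\vartheta<3/4$, the cross-section of $M(\be(s))$ contains the domain
$$
\{|y|<1\}\cup\{|y-\tfrac58f|<\tfrac78\},
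$$
whose first eigenvalue is less than $\lambda_\dagger$. The junction thus contains a cylinder of length $\frac14\cot\vartheta$ over this fixed domain. So $\varkappa(M(\be(s)))\to\infty$, and \eqref{low} gives infinitely many resonant values of $s$.
\QED

\subsection{Distance neighbourhoods}
We prove Theorem \ref{Th2} (ii). The claim about balanced tuples follows from (i). The boost does not preserve the spherical cap, so for unbalanced tuples we first use analyticity to reach the balanced ones.

Put $e_0=0$. For $x\ne0$, call an index $n\in\{0,\dots,N\}$ \emph{active} at $x$ if $x\cdot e_n=\sigma_+(x)$. Call $\be$ \emph{simplicial} if, for every $x\ne0$, the points $e_n$ with active indices are affinely independent.

\begin{lemma}\label{Lan}
Let $\mathcal O\subset\cE$ be a connected open set of simplicial tuples. If its closure in $\cE$ contains a tuple outside $Z_V$, then $Z_V\cap\mathcal O$ has measure zero.
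\end{lemma}

\Proof Fix $\be^0\in\mathcal O$. We specify the choices in \eqref{Theta}. For $i>N$, let $\chi_i$ be supported so close to a point $x_i$ that only indices from the active set $I_i$ of $x_i$ are active on the support. By affine independence, we can choose $A_i(\be)$ such that
$$
A_i(\be)x\cdot(e_n-e_m)=x\cdot(e_n^0-e_m^0)\qquad\text{for all }x\in\R^d,\ n,m\in I_i .
$$
Let $\be$ be near $\be^0$ and let $x\neq0$ lie in the support of $\chi_i$. Then the active set of $A_i(\be)x$ for $\be$ coincides with that of $x$ for $\be^0$. This holds for $i\le N$ too, since then the only active index is $i$. The points with a given active set form a convex set, so $P_\be x$ has the same active set as well.

Thus, on the fixed cone where $n$ is active for $\be^0$,
$$
\rho_\be(P_\be x)^2=|P_\be x|^2-(P_\be x\cdot e_n)^2 .
$$
It follows that the coefficients $F_\be$ and $h_\be$ in \eqref{qe} are real-analytic functions of $\be$ with values in $L^\infty$. So $\fq_\be$ is represented by an analytic family of self-adjoint Fredholm operators. Take its Schur complement on the kernel of $\fq_{\be^0}$. The determinant of this matrix is an analytic function whose zero set near $\be^0$ is $Z_V$.

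Since $\mathcal O$ is connected, either $\mathcal O\subset Z_V$ or $Z_V\cap\mathcal O$ has measure zero. The first alternative is excluded because $Z_V$ is closed.
\QED

The required non-resonant tuples are supplied by the following observation.

\medskip
\noindent$(*)$ \emph{Let $N\ge3$, let $e_k=-e_1$ for some $k$, and take $p=e_1$. Then $\be(s)\notin Z_V$ for all $s$ outside a discrete set.}
\medskip

\noindent Indeed, this boost fixes $e_1$ and $e_k$. So $\be(s)$ is balanced, $V(\be(s))=M(\be(s))$, and Theorem \ref{Th1} applies. We now consider four cases.

\medskip
\emph{The case $d=2$, $N\ge3$.} After renumbering, an unbalanced tuple has polar angles $\phi_1<\dots<\phi_N<\phi_1+\pi$. These inequalities define a connected open set of simplicial tuples. Its closure contains all tuples with $\phi_1<\dots<\phi_N=\phi_1+\pi$. The boost with $p=e_1$ preserves this last family, so $(*)$ and Lemma \ref{Lan} apply.

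\medskip
\emph{The case $3\le N\le d$.} The linearly independent tuples are simplicial and form an open dense set of full measure. This set is either connected or has two components, which are exchanged by a reflection. By $(*)$ there is a tuple outside $Z_V$, and $Z_V$ is invariant under reflections. So Lemma \ref{Lan} applies to each component.

\medskip
\emph{The case $N=d+1$.} Let $\mathcal U$ be the set of affinely independent tuples for which all barycentric coordinates $b_n$ of the origin are nonzero. It is open and of full measure. Its elements are simplicial, since any $d+1$ of the points $e_0,\dots,e_N$ are affinely independent.

A boost preserves affine independence. By \eqref{obs}, the barycentric coordinates of $0$ with respect to $\be(s)$ have the same signs as those of $-p\tanh s$ with respect to $\be$.

Let $\be\in\mathcal U$. At least two of the $b_n$ are positive. Otherwise, say, $b_1e_1=\sum_{n>1}|b_n|e_n$ with $b_1=1+\sum_{n>1}|b_n|$, which contradicts the triangle inequality. We may assume that $b_1,b_2>0$. For $0\le\tau\le1$ let $\be^\tau$ be the boost of $\be$ with
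$$
-p\tanh s=\tau(e_1+e_2)/2 .
$$
For $\tau<1$ the barycentric coordinates keep their signs, so $\be^\tau$ lies in the component of $\mathcal U$ containing $\be$. At $\tau=1$ we get $e^1_2=-e^1_1$.

Next boost $\be^\tau$ with $p=e_1^\tau$ and $s\le0$. The point $-p\tanh s$ then moves from $0$ towards $e_1^\tau$. So for $\tau<1$ the signs are again preserved, and $\be^\tau(s)$ stays in the same component. Letting $\tau\to1$, we see that the closure of this component contains $\be^1(s)$ for all $s\le0$. By $(*)$ one of these tuples lies outside $Z_V$, and Lemma \ref{Lan} applies.

\medskip
\emph{The case $N=2$.} As in the second case, it suffices to find one non-resonant pair. Let the angle between the rays be $\pi-\gamma$, with $0<\gamma<\pi$. Let $\Phi$ be the first eigenfunction of the unit ball in $\R^{d-1}$, regarded also as a function of the radius. Put $g=|\nabla\Phi|^2-\lambda_\dagger\Phi^2$, so that $\int g\,dy=0$. We use the trial function $u=\Phi(\rho_\be(x))\in\cH$, in the spirit of \cite{GJ}.

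In suitable coordinates each of the two arms is $\{|y|<1,\ z>(y_1)_+\tan(\gamma/2)\}$. The cap is swept out by turning the half-ball $\{|y|<1,\ y_1<0\}$ through the angle $\gamma$. Therefore
$$
\fq[u]=\Big(\gamma-2\tan\frac\gamma2\Big)\int_{y_1>0}y_1\,g\,dy<0,
$$
because integration by parts gives
$$
\int_{y_1>0}y_1\,g\,dy=-\int_{y_1>0}\Phi\,\partial_{y_1}\Phi\,dy=\frac12\int_{y_1=0}\Phi^2>0 .
$$
So $\varkappa(\be)\ge1$. The straight cylinder has $\varkappa=0$ and $\bm=1$. By Lemma \ref{Lsemi}, $\varkappa(\be)+\bm(\be)\le1$ for small $\gamma$, and hence $\bm(\be)=0$. This completes the proof of Theorem \ref{Th2}.
\QED

\subsection{Remarks on some known examples}
The symmetric planar {\sf Y}-junction has $\varkappa=1$ and is not resonant, see \cite[Section 2.5]{BN}. M\"obius maps act transitively on triples of distinct points of a sphere, and each of them is a boost followed by an orthogonal map. So, up to congruence, every mitred junction with three arms is a boost of the symmetric one. If such a planar junction is non-resonant and has $\varkappa$ isolated eigenvalues, then by Theorem \ref{Th1} the total multiplicity of the resonances met on the way to it lies between $\varkappa-1$ and $\varkappa+1$.

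The computation in Lemma \ref{Lpencil} remains valid on $H^1_0(\Omega)$ with any number $\lambda$ in place of $\lambda_\dagger$. Take for $\lambda$ and $u$ the principal eigenpair of the symmetric {\sf Y}-junction in $\R^d$. It exists by the last case in Section 3.4 and domain monotonicity. The quantity \eqref{f} is linear in $p$ and invariant under the symmetries of the junction, so it is zero. Hence $u\circ T_s^{-1}$ has the Rayleigh quotient $\lambda$ for all $p$ and $s$. Thus the symmetric {\sf Y}-junction has the largest principal eigenvalue among all mitred junctions with three arms.

Finally, Lemma \ref{Lan} is valid for all $d$ and $N$. In the case left open, namely unbalanced distance neighbourhoods with $d\ge3$ and $N\ge d+2$, it reduces the question to finding one non-resonant tuple in each component of the set of simplicial tuples. We have not been able to do this in general.

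\end{document}
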